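\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Aff}{\mathrm{Aff}}

\title[Uniqueness of embedding for L\'evy processes on groups]{Exponential functionals and uniqueness of embedding for L\'evy processes on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A L\'evy process on $\R^d$ is determined by its law at time $1$. On which groups does this remain true? This is the uniqueness problem for the embedding of a probability measure into a continuous convolution semigroup. For simply connected nilpotent Lie groups and for the affine group, the known partial results all give a positive answer. We solve the problem for all locally compact groups: uniqueness holds if and only if the group is abelian and its compact subgroups have exponent at most $2$. Every non-abelian group carries a continuum of compound Poisson processes with the same law at time $1$. On a non-abelian connected Lie group, such laws are dense among embeddable laws. On the nilpotent groups above and on the affine group we also find the exact tail condition that restores uniqueness: for a regular weight $\omega$, integrability of $e^{\omega(|x|)}$ by the large jumps is sufficient if and only if $\int^{\infty}\omega(r)r^{-2}dr=\infty$. Our construction resembles the representation of L\'evy processes on the affine group by exponential functionals, which underlies V\'echambre's generalized Lamperti representation. We use words in two elements of an arbitrary group to exhibit changes of the jump law that cannot be seen at integer times.
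\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact Hausdorff group with neutral element $e$. All measures are Radon measures. A \emph{continuous convolution semigroup} on $G$, or simply a \emph{semigroup}, is a weakly continuous family $(\mu_t)_{t\ge0}$ of probability measures with $\mu_0=\delta_e$ and $\mu_s*\mu_t=\mu_{s+t}$. When $G$ is second countable, these are the families of marginal laws of L\'evy processes on $G$. A probability measure $\mu$ is \emph{embeddable} if $\mu=\mu_1$ for some semigroup, which is then called an \emph{embedding} of $\mu$.

On $\R^d$ the embedding is unique, because a non-vanishing characteristic function has only one continuous logarithm that vanishes at $0$. This is what allows one to speak of the L\'evy measure of an infinitely divisible law. Uniqueness extends to abelian groups without non-trivial compact subgroups \cite[Section 3.5]{Heyer}. B\"oge \cite{Boge} showed that it holds on a finite group only if every element has order at most $2$. The existence of embeddings for infinitely divisible laws is a separate problem, see \cite{DM,DGS}, and we do not discuss it.

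Uniqueness has been studied most on simply connected nilpotent Lie groups and on the affine group. These groups have no non-trivial compact subgroup and their exponential map is bijective, so the elementary obstructions are absent. In the nilpotent case, uniqueness among stable or semistable semigroups is due to Drisch and Gallardo \cite{DG} and Nobel \cite{Nobel}. Uniqueness among Gaussian semigroups was proved by Baldi \cite{Baldi} in step $2$ and by Pap \cite{Pap} in every step. Neuenschwander \cite{N1,N2} proved that a Gaussian law has no other embedding of any kind, and that two Poisson semigroups that agree at time $1$ are equal if one of the jump laws is determined by its moments. Gaussian laws on the affine group were treated by Barczy and Pap \cite{BP} and by Neuenschwander \cite{N3}. The general question is recorded in the introductions of \cite{BP,N1}. To our knowledge it has remained open for the affine group and for every non-abelian simply connected nilpotent Lie group, including the Heisenberg group.

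\subsection{The uniqueness problem}

\begin{defi}[Uniqueness property]
The group $G$ has the \textbf{uniqueness property} if any two semigroups on $G$ with $\mu_1=\nu_1$ satisfy $\mu_t=\nu_t$ for all $t\ge0$.
\end{defi}

We ask two questions. 1) Which groups have the uniqueness property? 2) When it fails, how light must the jumps be for the embedding to be unique? We answer the first for all locally compact groups, and the second for the nilpotent and affine groups just mentioned. Three standard constructions will be used throughout.

\textbf{Poisson semigroups:} A finite positive measure $Q$, which may charge $e$, is the \emph{jump measure} of the Poisson semigroup $\mu_t=e^{-tQ(G)}\sum_{n\ge0}t^nQ^{*n}/n!$. The derivative at $t=0$, in total variation norm, is $Q-Q(G)\delta_e$. Hence distinct jump measures of equal mass give distinct semigroups.

\textbf{Adding jumps:} Let $G$ be a Lie group. If independent jumps with finite intensity $Q$ are inserted in a L\'evy process with semigroup $(\mu^0_t)$, then $Q$ is added to the L\'evy measure and the semigroup becomes
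\begin{equation}\label{interlace}
\mu_t=e^{-tQ(G)}\sum_{n\ge0}\int_{0<t_1<\dots<t_n<t}\mu^0_{t_1}*Q*\mu^0_{t_2-t_1}*\dots*Q*\mu^0_{t-t_n}\,dt_1\cdots dt_n .
\end{equation}

\textbf{Exponential functionals:} The affine group $\Aff$ is $\R^2$ with the product $(u,v)(u',v')=(u+u',v+e^uv')$. Its L\'evy processes are the processes
\begin{equation}\label{expfunc}
L(t)=\Big(\xi(t),\int_0^te^{\xi(r-)}d\eta(r)\Big),
\end{equation}
where $(\xi,\eta)$ is a L\'evy process on $(\R^2,+)$. See V\'echambre \cite[Proposition 5.1]{V}, and de Haan and Karandikar \cite{dHK} for an earlier related result. In \cite{V}, self-similar Markov processes are shown to be time-changed L\'evy processes on a group, and \eqref{expfunc} describes the non-commutative case in the plane. Formula \eqref{word} below similarly expresses a L\'evy process on a non-commutative group as an exponential functional of a commutative one.

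\subsection{General results}

Our main result answers the first question.

\begin{theo}[Locally compact groups]\label{main}
A locally compact group $G$ has the uniqueness property if and only if it is abelian and $x^2=e$ for every $x$ that lies in a compact subgroup. In particular, the connected locally compact groups with this property are the groups $\R^d$, $d\ge0$.

If $G$ is not abelian, there is a continuum of pairwise distinct Poisson semigroups on $G$ that all coincide at time $1$.
\end{theo}

The abelian part follows from classical duality arguments. The new statement is that two non-commuting elements are enough to destroy uniqueness. It applies to the Heisenberg group and to $\Aff$, and also to discrete groups such as free groups.

For the second question we fix coordinates. A simply connected nilpotent Lie group is identified with its Lie algebra by the exponential map. The element $(u,v)$ of $\Aff$ is given the coordinates $(e^u-1,v)$. In both cases $G$ becomes an open subset of some $\R^d$, with $e=0$, and $|x|$ denotes the Euclidean norm. A \emph{weight} is a non-decreasing function $\omega:[0,\infty)\to[0,\infty)$. We put
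\[ J(\omega):=\int_1^\infty\frac{\omega(r)}{r^2}\,dr, \]
and we call a semigroup \emph{$\omega$-light} if its L\'evy measure $\Pi$ satisfies $\int_{|x|>1}e^{\omega(|x|)}\Pi(dx)<\infty$.

\begin{theo}[Nilpotent and affine groups]\label{tails}
Let $G$ be $\Aff$ or a non-abelian simply connected nilpotent Lie group. Let $\omega$ be a weight such that $s\mapsto\omega(e^s)$ is convex on $[0,\infty)$.
\begin{itemize}
\item[(i)] If $J(\omega)=\infty$ and $(\mu_t)$ is $\omega$-light, then $(\mu_t)$ is the only embedding of $\mu_1$.
\item[(ii)] If $J(\omega)<\infty$, there is a continuum of pairwise distinct $\omega$-light Poisson semigroups that coincide at time $1$.
\end{itemize}
\end{theo}

\begin{rem}
A weight equal to $r/\log r$ for large $r$ gives uniqueness, while $r/(\log r)^2$ does not. In particular, moment determinacy in the theorem of \cite{N2} cannot be replaced by finiteness of all moments. In (i) the semigroup may have both a Gaussian part and infinite jump activity, and nothing is assumed on the competing embedding. The proof of (i) follows the strategy of comparing moments used in \cite{Pap,N1,N2}.
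\end{rem}

Laws with several embeddings are found arbitrarily close to any embeddable law, for instance to a Gaussian one.

\begin{theo}[Density]\label{dense}
On a non-abelian connected Lie group, every embeddable probability measure is a weak limit of probability measures that have a continuum of embeddings.
\end{theo}

\subsection{Admissible frequencies and explicit results}

Let $\T=\R/2\pi\Z$. For $f\in\ell^1(\Z)$ we write $\hat f(\theta)=\sum_mf(m)e^{im\theta}$, and similarly on $\Z^2$.

\begin{defi}[Admissible frequencies]\label{adm}
Let $a,g\in G$. A pair $(\alpha,\beta)\in\T^2$ is \textbf{admissible} for $(a,g)$ if $0,\alpha,\beta$ are pairwise distinct and, for all $m,n\in\Z$,
\[ a^mga^n=g\ \Longrightarrow\ e^{i(\alpha m+\beta n)}=1 . \]
\end{defi}

The implication means that $a^mga^n\mapsto e^{i(\alpha m+\beta n)}$ is a well-defined function on the double coset $\langle a\rangle g\langle a\rangle$.

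\begin{prop}[Existence of admissible frequencies]\label{existadm}
If $G$ is not abelian, there are $a,g\in G$ for which an admissible pair exists.
\end{prop}

\begin{theo}[Explicit result]\label{explicit}
Let $(\alpha,\beta)$ be admissible for $(a,g)$, with $\beta\ne-\alpha$, and let $\omega$ be a weight with $J(\omega)<\infty$. There are a probability measure $k$ and a finite positive measure $q$ on $\Z$, both integrating $e^{\omega(|m|)}$, such that the jump measures
\begin{equation}\label{Qs}
Q_s=\sum_mq(m)\delta_{a^m}+\sum_{m,n}k(m)k(n)\big(1+s\cos(\alpha m+\beta n)\big)\delta_{a^mga^n},\quad s\in[-1,1],
\end{equation}
define pairwise distinct Poisson semigroups that coincide at all integer times.
\end{theo}

\subsection{Sketch of proof and organization of the paper}

Suppose that in \eqref{expfunc} the process $\xi$ is piecewise constant and has one jump on $[0,1]$, of size $\log2$, at a uniform time $T$. The Fourier transform of the exponential functional at $\theta$ then involves $\eta$ at frequency $\theta$ before $T$, and at frequency $2\theta$ after $T$. If $\psi$ is the exponent of $\eta$ between the jumps of $\xi$, the jump at $T$ contributes with the factor
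\[ \int_0^1e^{r\psi(\theta)+(1-r)\psi(2\theta)}dr, \]
which vanishes when $\psi(\theta)-\psi(2\theta)=2\pi i$. We make this happen on an interval of frequencies, and we modify the law of the jump only at those frequencies. Paths with several jumps are controlled by a suitable choice of Fourier supports. On a general group, conjugation by $g$ replaces multiplication by $2$.

Two ingredients are classical. Eigenvalues that differ by $2\pi i$ are the reason why finite Markov chains can share a skeleton, as in Speakman's example \cite{Speakman}. Band-limited densities are behind the usual examples of characteristic functions that agree on an interval \cite[Section XV.2]{Feller}.

\textit{In the rest of this section} we give examples and consequences.

\textit{In Section \ref{secfreq}} we prove Proposition \ref{existadm} and construct $k$ and $q$.

\textit{In Section \ref{secexp}} we define the exponential functionals on a group and compute their law at integer times.

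\textit{In Section \ref{secopp}} we put this computation in an algebraic form that also covers $\beta=-\alpha$.

\textit{In Section \ref{seclight}} we study the moments of L\'evy processes on nilpotent and affine groups.

\textit{In Section \ref{secproofs}} we deduce the four theorems.

\textit{In Section \ref{sectech}} we prove two lemmas on weights.

\subsection{Some examples and particular cases}

In $\Aff$, take $a=(0,1)$ and $g=(\log2,0)$. Then $a^mga^n=(\log2,m+2n)$, so $(\alpha,\beta)=(1,2)$ is admissible. By Theorem \ref{explicit}, the joint law of $\xi(1)$ and $\int_0^1e^{\xi(r-)}d\eta(r)$ does not determine the law of $(\xi,\eta)$. Now let $\Aff$ act on $\R$ by $x\mapsto e^ux+v$. Each semigroup on $\Aff$ induces the transition semigroup of a generalized Ornstein--Uhlenbeck process. The measures $Q_s-Q_{s'}$ are carried by $\{\log2\}\times\Z$, so the jump kernels of these processes at $x=0$ are distinct. Hence the law of a generalized Ornstein--Uhlenbeck process cannot in general be recovered from observations at integer times.

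On $\R^d$, weak convergence of $\nu_n^{*n}$ implies convergence of the associated random walks to a L\'evy process \cite{Skorokhod}. This fails on every non-abelian group. Indeed, take distinct semigroups with $\mu_1=\mu'_1$, and let $\nu_n=\mu_{1/n}$ for even $n$ and $\nu_n=\mu'_{1/n}$ for odd $n$. Then $\nu_n\to\delta_e$ and $\nu_n^{*n}$ is constant, but $\nu_n^{*\lfloor nt\rfloor}$ has no limit when $\mu_t\ne\mu_t'$.

We next return to the processes of \cite{V}. Let $G$ be a connected Lie group and $h:G\to(0,\infty)$ a continuous homomorphism. For a L\'evy process $L$ on $G$, put $S_y(t)=yL(\varphi_y^{-1}(t))$, where $\varphi_y(t)=\int_0^th(yL(r))^{-1}dr$, with killing at time $\varphi_y(\infty)$. By \cite[Proposition 1.11]{V}, $S$ is a Markov process and $S_y(t)$ has the law of $yS_e(h(y)t)$. Let $\mathcal S(G,h)$ be the class of these processes.

\begin{coro}
The transition kernel at time $1$ determines the law of a process within $\mathcal S(G,h)$ if and only if $h\not\equiv1$ or $G\simeq\R^d$.
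\end{coro}

\begin{proof}
If $h\not\equiv1$, then $h$ is onto. Given $t>0$, choose $y$ with $h(y)=t$. Then $S_e(t)$ has the law of $y^{-1}S_y(1)$, and self-similarity gives all the transition kernels. If $h\equiv1$, then $S_y=yL$ and Theorem \ref{main} applies.
\end{proof}

The laws in Theorem \ref{explicit} are atomic. Our last example shows that a Brownian component and a smooth L\'evy density do not restore uniqueness.

\begin{prop}\label{heis}
On the three-dimensional Heisenberg group there is a continuum of distinct semigroups that coincide at time $1$, each obtained by adding jumps with a smooth positive density to an elliptic Brownian motion. Their laws at positive times are absolutely continuous.
\end{prop}

\begin{proof}
The group is $\R^3$ with the product $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+(xy'-yx')/2)$. For $\lambda>0$ it acts unitarily on $L^2(\R)$ by
\[ U_\lambda(x,y,z)f(r)=e^{i(\lambda z+\sqrt\lambda\,yr+\lambda xy/2)}f(r+\sqrt\lambda\,x). \]
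We use the following standard facts, see \cite[Chapter 1]{Folland}. A finite real measure $\nu$ is determined by the operators $U_\lambda(\nu)=\int U_\lambda\,d\nu$, $\lambda>0$. If $(H_j)_{j\ge0}$ are the Hermite functions, then $\langle U_\lambda(x,y,z)H_l,H_j\rangle=e^{i\lambda z}\Phi_{jl}(\sqrt\lambda x,\sqrt\lambda y)$, where the $\Phi_{jl}$ are Schwartz functions, orthogonal in $L^2(\R^2)$, with squared norm $2\pi$. Finally, let $(\mu^0_t)$ be generated by the sum of the squares of the three standard left-invariant vector fields. Then $U_\lambda(\mu_t^0)=e^{tD_\lambda}$ with $D_\lambda H_j=-((2j+1)\lambda+\lambda^2)H_j$.

Let $E_{jl}f=\langle f,H_l\rangle H_j$. For a complex function $\chi\in C_c^\infty((1,\infty))$, put
\[ F(x,y,z)=\frac{2}{(2\pi)^2}\,\mathrm{Re}\int\chi(\lambda)e^{-i\lambda z}\,\overline{\Phi_{jl}(\sqrt\lambda x,\sqrt\lambda y)}\,\lambda\,d\lambda . \]
This is a real Schwartz function. Fourier inversion in $z$ and orthogonality give $\int F=0$ and $U_\lambda(F)=\chi(\lambda)E_{jl}$ for $\lambda>0$. Choose $\chi_1\in C_c^\infty((1,\infty))$ equal to $1$ on $[2,3]$, and a non-zero $\chi_2\in C_c^\infty((2,3))$. We obtain real Schwartz functions $F_1,F_2$ of integral zero with
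\[ U_\lambda(F_1)=\chi_1(\lambda)(2\lambda+2\pi i)E_{11},\qquad U_\lambda(F_2)=\chi_2(\lambda)E_{01}. \]
The smooth integrable function
\[ F_0(x,y,z)=\frac1{(1+x^2+y^2)^2}\Big(\frac{\sin^2(z/2)}{z^2}+\frac{\sin^2((z-\pi)/2)}{(z-\pi)^2}\Big) \]
is at least $(1+x^2+y^2)^{-2}(|z|+\pi)^{-2}$. Its Fourier transform in $z$ is supported by $[-1,1]$, so $U_\lambda(F_0)=0$ for $\lambda\ge1$. For $C$ large, the functions $Q_s=CF_0+F_1+sF_2$, $|s|\le1$, are positive, pairwise distinct, and have the same integral $c$.

Add jumps with density $Q_s$ to $(\mu_t^0)$. By \eqref{interlace}, the resulting laws are absolutely continuous, and their images by $U_\lambda$ form the semigroup generated by $D_\lambda+U_\lambda(Q_s)-c$. For $\lambda\notin(2,3)$ this operator does not depend on $s$. For $\lambda\in(2,3)$ it preserves the span of $H_0,H_1$ and its orthogonal complement. On the complement it does not depend on $s$. On the span its matrix is
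\[ -(\lambda+\lambda^2+c)\,\mathrm{Id}+\begin{pmatrix}0&s\chi_2(\lambda)\\0&2\pi i\end{pmatrix}. \]
The last matrix is diagonalizable with eigenvalues $0$ and $2\pi i$, so its exponential is the identity. The law at time $1$ is therefore independent of $s$.
\end{proof}

\section{Construction of the frequencies and of the jump laws}\label{secfreq}

\begin{proof}[Proof of Proposition \ref{existadm}]
Take $x,y$ that do not commute. Then $x$, $y$ and $xy$ are not central. They cannot all be involutions, for then $xy=(xy)^{-1}=yx$. So there are $a,g$ with $a^2\ne e$ and $ag\ne ga$.

The set $\Lambda=\{(m,n):a^mga^n=g\}$ is a subgroup of $\Z^2$. It contains none of $(2,0)$, $(0,2)$, $(1,-1)$. Let $H\subset\T^2$ be its annihilator, so that $\Lambda$ is the annihilator of $H$. We must show that $H$ is not the union of its closed subgroups
\[ H_1=H\cap\{\alpha=0\},\quad H_2=H\cap\{\beta=0\},\quad H_3=H\cap\{\alpha=\beta\}. \]
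If $H_1$ had index at most $2$, we would have $2\alpha=0$ on $H$, hence $(2,0)\in\Lambda$. So $H_1$ has index at least $3$, and so does $H_2$. Also $H_3\ne H$, since $(1,-1)\notin\Lambda$.

Let $m_H$ be the Haar probability of $H$. The measure of a closed subgroup is the inverse of its index, so $m_H(H_j\cap H_3)\ge m_H(H_j)m_H(H_3)$. It follows that $m_H(H_j\setminus H_3)\le(1-m_H(H_3))/3$ for $j=1,2$. Therefore
\[ m_H(H_1\cup H_2\cup H_3)\le m_H(H_3)+\tfrac23\big(1-m_H(H_3)\big)<1.\qedhere \]
\end{proof}

Now let $0,\alpha,\beta$ be any three distinct points of $\T$, and let $\Gamma=\{0,\pm\alpha,\pm\beta\}$. Fix $\delta>0$ such that distinct points of $\Gamma$ are at distance greater than $4\delta$. For $\gamma\in\Gamma$ put $I_\gamma=\gamma+[-\delta,\delta]$.

\begin{lemma}\label{kq}
Let $\omega$ be a weight with $J(\omega)<\infty$. There are a probability measure $k$ and a finite positive measure $q$ on $\Z$, both integrating $e^{\omega(|m|)}$, such that:
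\begin{itemize}
\item[(a)] $\hat k$ is non-negative and vanishes outside $I_0$;
\item[(b)] $\hat q$ is constant on $I_\gamma$ for each $\gamma\in\Gamma\setminus\{0\}$, and
\[ \hat q(\alpha)-\hat q(\beta)=2\pi i,\qquad \hat q(-\alpha)-\hat q(-\beta)=-2\pi i. \]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi$ be the density on $[-\delta,\delta]$ given by Lemma \ref{ingham}, and let $K\ge0$ be its characteristic function. Since $3\delta<\pi$, functions supported by $[-3\delta,3\delta]$ can be viewed as functions on $\T$. We have $\sum_mK(m)e^{im\theta}=2\pi\phi(\theta)$. Thus $k(m)=K(m)/\sum_nK(n)$ satisfies (a), and it integrates $e^{\omega(|m|)}$.

The even function $P=\phi*\mathbf 1_{[-2\delta,2\delta]}$ equals $1$ on $I_0$ and vanishes outside $[-3\delta,3\delta]$. We have $P=\hat p$, where $p(m)=K(m)\sin(2\delta m)/(\pi m)$ and $p(0)=2\delta/\pi$. In particular $|p|\le K$.

There is an odd function $u:\Gamma\to\R$ with $u(\alpha)-u(\beta)=2\pi$. If $\beta=-\alpha$, take $u(\pm\alpha)=\pm\pi$. Otherwise, at least one of $\alpha,\beta$ differs from its opposite, and we take $u(\pm\alpha)=\pm2\pi$ or $u(\pm\beta)=\mp2\pi$ accordingly. In each case $u=0$ at the other points. Define the real sequence
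\[ r(m)=p(m)\sum_{\gamma\in\Gamma}u(\gamma)\sin(\gamma m). \]
Since $u$ is odd, $\hat r(\theta)=i\sum_\gamma u(\gamma)P(\theta-\gamma)$, which equals $iu(\gamma)$ on $I_\gamma$. Choose $C$ with $|r|\le Ck$ and put $q=Ck+r$. Then $0\le q\le2Ck$, and $\hat q=iu(\gamma)$ on $I_\gamma$ for $\gamma\ne0$. This gives (b).
\end{proof}

\section{Exponential functionals on a group}\label{secexp}

In this section $0,\alpha,\beta$ are distinct, $\beta\ne-\alpha$, and $k,q$ are given by Lemma \ref{kq}. For $s\in[-1,1]$ put
\[ \kappa_s(m,n)=k(m)k(n)\big(1+s\cos(\alpha m+\beta n)\big). \]
Then $\hat\kappa_s(\theta,\theta')=\hat k(\theta)\hat k(\theta')+sD(\theta,\theta')$, where
\begin{equation}\label{D}
D(\theta,\theta')=\tfrac12\hat k(\theta-\alpha)\hat k(\theta'-\beta)+\tfrac12\hat k(\theta+\alpha)\hat k(\theta'+\beta).
\end{equation}
The function $D$ vanishes outside $(I_\alpha\times I_\beta)\cup(I_{-\alpha}\times I_{-\beta})$. In particular $D(0,0)=0$, so $\kappa_s$ is a probability measure on $\Z^2$.

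We first define the commutative driving processes. Let $\xi$ be a Poisson process of rate $c>0$, with jump times $T_1<T_2<\cdots$. Let $\zeta$ be a compound Poisson process on $\Z$ with jump measure $q$; its exponent is $\psi=\hat q-\hat q(0)$. Let $(M_j,N_j)_{j\ge1}$ be i.i.d.\ with law $\kappa_s$. These three objects are independent. Fix $t>0$. On the event $\{\xi(t)=n\}$ define
\[ Z_j=N_j+\zeta(T_{j+1}\wedge t)-\zeta(T_j)+M_{j+1}\mathbf 1_{j<n},\qquad 0\le j\le n, \]
where $T_0=0$ and $N_0=0$.

Given $a,g\in G$, let $L$ start at $e$ and be multiplied on the right by $a^{\Delta\zeta}$ at each jump of $\zeta$, and by $a^{M_j}ga^{N_j}$ at time $T_j$. For $c=1$ this is the compound Poisson process with jump measure \eqref{Qs}. On $\{\xi(t)=n\}$ we have
\begin{equation}\label{word}
L(t)=a^{Z_0}ga^{Z_1}\cdots ga^{Z_n}=\Big(\prod_{j=0}^{\xi(t)}g^ja^{Z_j}g^{-j}\Big)g^{\xi(t)}.
\end{equation}
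This is the analogue of \eqref{expfunc} on $G$. In $\Aff$, with $a=(0,1)$ and $g=(\log2,0)$, it reads
\[ L(t)=\Big(\xi(t)\log2,\ \int_0^t2^{\xi(r-)}d\eta(r)\Big),\qquad \eta(t)=\zeta(t)+\sum_{j\le\xi(t)}(M_j+2N_j). \]
The representation reduces our problem to one on the integers $Z_j$, in which the group no longer appears.

\begin{prop}\label{invisible}
If $t$ is a positive integer, the law of $(\xi(t);Z_0,\dots,Z_{\xi(t)})$ does not depend on $s$.
\end{prop}

\begin{proof}
Conditioning on $\xi$ gives, for $n\ge0$ and $\theta_0,\dots,\theta_n\in\T$,
\begin{multline}\label{charf}
\mathbb E\Big[e^{i\sum_j\theta_jZ_j};\ \xi(t)=n\Big]=e^{-ct}c^n\prod_{j=1}^n\hat\kappa_s(\theta_{j-1},\theta_j)\\
\times\int_{0<t_1<\dots<t_n<t}\exp\Big(\sum_{j=0}^n(t_{j+1}-t_j)\psi(\theta_j)\Big)dt_1\cdots dt_n,
\end{multline}
with $t_0=0$ and $t_{n+1}=t$. For $n=0$ the parameter $s$ does not appear.

\textit{One jump.} For $n=1$ the coefficient of $s$ in \eqref{charf} is
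\[ ce^{-ct}D(\theta_0,\theta_1)\,e^{t\psi(\theta_1)}\int_0^te^{r(\psi(\theta_0)-\psi(\theta_1))}dr. \]
If $D(\theta_0,\theta_1)\ne0$, then $\psi(\theta_0)-\psi(\theta_1)=\pm2\pi i$ by Lemma \ref{kq}(b). The integral then vanishes, because $t$ is an integer.

\textit{Several jumps.} The sets $I_0$, $I_\alpha\cup I_{-\alpha}$ and $I_\beta\cup I_{-\beta}$ are pairwise disjoint, since $\beta\ne\pm\alpha$. Looking at the middle variable $\theta'$, we see that the functions
\[ D(\theta,\theta')D(\theta',\theta''),\qquad D(\theta,\theta')\hat k(\theta'),\qquad \hat k(\theta')D(\theta',\theta'') \]
vanish identically. Let $n\ge2$ and expand the product in \eqref{charf}. Each factor has a neighbour, so every term that contains a factor $D$ is zero. The remaining term does not depend on $s$.
\end{proof}

We shall also need to replace $g$ by a random element. For $a\in G$ and a finite positive measure $\rho$ on $G$, put
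\[ Q_s(a,\rho)=\sum_mq(m)\delta_{a^m}+\sum_{m,n}\kappa_s(m,n)\,\delta_{a^m}*\rho*\delta_{a^n}. \]
Then $Q_s(a,\rho)=Q_0(a,\rho)+s\Delta(a,\rho)$, where the signed measure $\Delta(a,\rho)$ has mass zero and is linear in $\rho$.

\begin{prop}\label{family}
The Poisson semigroups with jump measures $Q_s(a,\rho)$, $s\in[-1,1]$, coincide at integer times. They are pairwise distinct if $\Delta(a,\rho)\ne0$. If $(\alpha,\beta)$ is admissible for $(a,g)$, then $\Delta(a,\delta_g)\ne0$.
\end{prop}

\begin{proof}
We may assume $c:=\rho(G)>0$. Let $g_1,g_2,\dots$ be i.i.d.\ with law $\rho/c$, independent of the driving processes. As in \eqref{word}, the semigroup at time $t$ is the law of $a^{Z_0}g_1a^{Z_1}\cdots g_{\xi(t)}a^{Z_{\xi(t)}}$. Proposition \ref{invisible} gives the first claim. If $\Delta(a,\rho)\neq0$, the jump measures are distinct and have equal masses, which gives the second.

For an admissible pair, integrate the function $a^mga^n\mapsto e^{i(\alpha m+\beta n)}$ against $\Delta(a,\delta_g)$. By \eqref{D}, the result is $D(\alpha,\beta)=\frac12+\frac12\hat k(2\alpha)\hat k(2\beta)\ge\frac12$.
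\end{proof}

\section{The case of opposite frequencies}\label{secopp}

On some groups, such as the infinite dihedral group, every admissible pair has $\beta=-\alpha$. Two consecutive jumps can then interact in \eqref{charf}. The cancellation for one jump still holds, and it can be restated as a commutation relation. We use this relation to deform the jump measure by conjugation. The argument is valid for any admissible pair, but the jump measures are less explicit than \eqref{Qs}.

\begin{prop}\label{conj}
If $(a,g)$ has an admissible pair, there is a continuum of pairwise distinct Poisson semigroups on $G$ that coincide at time $1$.
\end{prop}

\begin{proof}
We work in the Banach algebra of complex atomic measures on $G$. Convolution is written as a product, $[v,w]=vw-wv$, and $|v|$ is the total variation measure of $v$. The map $f\mapsto f[a]=\sum_mf(m)\delta_{a^m}$ is an algebra homomorphism defined on $\ell^1(\Z)$.

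Take $k,q$ from Lemma \ref{kq} with $\omega=0$, and let $k_\gamma(m)=k(m)e^{-i\gamma m}$. The function $\hat k_\gamma$ vanishes outside $I_\gamma$. Hence
\begin{equation}\label{rel}
k*k_\gamma=0,\qquad q*k_\gamma=\hat q(\gamma)k_\gamma\qquad(\gamma\in\Gamma\setminus\{0\}).
\end{equation}
Define
\[ y=k[a]\,\delta_g\,k[a],\qquad x_\pm=k_{\pm\alpha}[a]\,\delta_g\,k_{\pm\beta}[a],\qquad x=\tfrac12(x_++x_-), \]
and let $Q_0=q[a]+\pi\sum_{n\ge1}(2y)^n/n!$. The measures $x_+$ and $x_-$ are complex conjugates, so $x$ is real. We have $|x_\pm|\le y$. Also $x_+\ne0$, since it gives integral $1$ to the function $a^mga^n\mapsto e^{i(\alpha m+\beta n)}$.

\textit{Commutation.} By \eqref{rel}, $yx_\pm=x_\pm y=0$ and
\begin{equation}\label{eig}
Q_0x_\pm=\hat q(\pm\alpha)x_\pm,\qquad x_\pm Q_0=\hat q(\pm\beta)x_\pm .
\end{equation}
Since $e^{\hat q(\pm\alpha)}=e^{\hat q(\pm\beta)}$, the measure $x$ commutes with $e^{Q_0}$. So the real measures $Q_s=e^{sx}Q_0e^{-sx}$ satisfy $e^{Q_s}=e^{Q_0}$. They all have the mass of $Q_0$, because the mass is multiplicative.

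\textit{Positivity.} We have $Q_s=Q_0+\sum_{n\ge1}s^nC_n/n!$, with $C_1=[x,Q_0]$ and $C_{n+1}=[x,C_n]$. By \eqref{eig}, $C_1=-\pi i(x_+-x_-)$, so $|C_1|\le2\pi y$. Since $|C_{n+1}|\le y|C_n|+|C_n|y$, induction gives $|C_n|\le\pi(2y)^n$. Therefore $Q_s\ge q[a]\ge0$ for $|s|\le1$.

\textit{Non-triviality.} By \eqref{eig}, $[Q_0,x_\pm]=\pm2\pi i\,x_\pm$. As $x_+\ne0$, this implies $x_+\ne x_-$, that is, $C_1\ne0$. The continuous path $(Q_s)_{|s|\le1}$ is thus not constant, and it takes a continuum of values. These values are the required jump measures.
\end{proof}

\section{Moments of L\'evy processes on nilpotent and affine groups}\label{seclight}

Here $G$ is $\Aff$ or a simply connected nilpotent Lie group, with the coordinates fixed before Theorem \ref{tails}. Polynomials are real polynomials in these coordinates. We write $R(y)f(x)=f(xy)$, so that $R(yz)=R(y)R(z)$.

\begin{lemma}\label{triang}
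Every polynomial lies in a finite-dimensional $R$-invariant space $V$ of polynomials that has a basis in which all the $R(y)$ are upper triangular, with entries polynomial in $y$.
\end{lemma}

\begin{proof}
In $\Aff$, the operator $R(y)$ maps $(1+x_1)^ix_2^j$ to $(1+y_1)^i(1+x_1)^i(x_2+(1+x_1)y_2)^j$. Take these functions with $i+j\le N$ as a basis, ordered by increasing $j$.

In the nilpotent case, choose linear coordinates adapted to the lower central series. Give to each coordinate a degree equal to its level in the series. By the Baker--Campbell--Hausdorff formula, $(xy)_i-x_i$ is a polynomial in $(x,y)$ whose weighted degree in $x$ is smaller than that of $x_i$. So $R(y)-\mathrm{Id}$ lowers the weighted degree. Take the monomials of weighted degree at most $N$ as a basis, ordered by increasing degree.
\end{proof}

Fix a compact neighbourhood $W$ of $e$. By Hunt's theorem \cite{Hunt}, for every semigroup and every $f\in C_c^\infty(G)$, the quotient $(\mu_t(f)-f(0))/t$ converges as $t\downarrow0$ to
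\begin{equation}\label{hunt}
\mathcal Af=b\cdot\nabla f(0)+\sum_{i,j}c_{ij}\partial_{ij}f(0)+\int\big(f(x)-f(0)-\mathbf 1_W(x)\,x\cdot\nabla f(0)\big)\Pi(dx).
\end{equation}
Here $(c_{ij})$ is symmetric and non-negative definite. The L\'evy measure $\Pi$ does not charge $e$, is finite on $W^c$, and integrates $|x|^2$ on $W$. Semigroups correspond bijectively to such triples $(b,c,\Pi)$.

We call $w:G\to[1,\infty)$ \emph{submultiplicative} if it is continuous and $w(xy)\le w(x)w(y)$. We use the following special case of a theorem of Siebert \cite{Siebert}: if $\Pi$ has compact support, then $\mu_1$ integrates every submultiplicative function. We also note that, for any semigroup and any submultiplicative $w$,
\begin{equation}\label{locbd}
\mu_1(w)<\infty\ \Longrightarrow\ \sup_{t\le T}\mu_t(w)<\infty\ \text{ for all }T>0.
\end{equation}
Indeed, $w(x)/w(y^{-1})\le w(xy)$ gives $\mu_t(w)\int w(y^{-1})^{-1}\mu_{1-t}(dy)\le\mu_1(w)$ for $t\in[0,1]$. The integral is positive and continuous in $t$, which settles $T=1$. The general case follows from $\mu_{s+t}(w)\le\mu_s(w)\mu_t(w)$.

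For $V$ as in Lemma \ref{triang}, let $w_V(y)=\max(1,\|R(y)\|)$, with an operator norm on $V$. This function is submultiplicative and is bounded by a polynomial. Each $f\in V$ is bounded by a multiple of $w_V$, since $f(y)=(R(y)f)(0)$.

\begin{lemma}\label{mom}
If $\Pi$ integrates all polynomials on $W^c$, then $\mu_1$ integrates all polynomials.
\end{lemma}

\begin{proof}
Let $(\mu_t^0)$ have triple $(b,c,\Pi|_W)$ and let $Q=\Pi|_{W^c}$. By Siebert's theorem and \eqref{locbd}, $C=\sup_{t\le1}\mu^0_t(w_V)$ is finite. Then \eqref{interlace} gives $\mu_1(w_V)\le C\exp(CQ(w_V))<\infty$.
\end{proof}

\begin{prop}\label{polyn}
Suppose that $\mu_1$ integrates all polynomials. Then, for every polynomial $f$, the right-hand side of \eqref{hunt} converges absolutely, and its value $\mathcal Af$ depends only on $\mu_1$.
\end{prop}

\begin{proof}
By \eqref{locbd}, $\mu_t(f^2)$ is locally bounded in $t$ for every polynomial $f$. By uniform integrability, $t\mapsto\mu_t(f)$ is continuous. Take $V\ni f$ as in Lemma \ref{triang}. The operators $\int R(y)\mu_t(dy)$ on $V$ form a continuous semigroup of real triangular matrices. They are therefore equal to $e^{tB}$, with $B$ real and triangular. The spectrum of $B$ is real, so $B$ is the principal logarithm of $e^B$, and it is determined by $\mu_1$. Consequently
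\[ \mathcal Df:=\lim_{t\downarrow0}\frac{\mu_t(f)-f(0)}t=(Bf)(0) \]
exists and depends only on $\mu_1$.

It remains to identify $\mathcal Df$. Take $\chi\in C_c^\infty(G)$ with $0\le\chi\le1$ and $\chi=1$ near $e$. Put $\sigma_t=t^{-1}(1-\chi)\mu_t$. By \eqref{hunt}, $\sigma_t$ converges vaguely to $(1-\chi)\Pi$, and its mass converges to $-\mathcal A\chi=\Pi(1-\chi)$. So the convergence is weak. Moreover $\sigma_t(f^2)$ converges to the finite number $\mathcal D(f^2)-\mathcal A(\chi f^2)$. By uniform integrability, $(1-\chi)f$ is $\Pi$-integrable and $\sigma_t(f)\to\Pi((1-\chi)f)$. Thus $\mathcal Df=\mathcal A(\chi f)+\Pi((1-\chi)f)=\mathcal Af$.
\end{proof}

\section{Proof of the main theorems}\label{secproofs}

\subsection{Proof of Theorems \ref{explicit} and \ref{main}}

Theorem \ref{explicit} follows from Lemma \ref{kq} and Proposition \ref{family} with $\rho=\delta_g$.

Let $G$ be non-abelian. Proposition \ref{existadm} provides an admissible pair $(\alpha,\beta)$. We apply Theorem \ref{explicit} if $\beta\ne-\alpha$, and Proposition \ref{conj} if $\beta=-\alpha$. This proves the last assertion of Theorem \ref{main}. From now on $G$ is abelian.

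1) Suppose that a compact subgroup $H$ contains an element $x$ with $x^2\ne e$. Then $H$ has a character $\chi\ne\bar\chi$. Let $m_H$ be its Haar probability. The jump measures $4\pi m_H$ and $4\pi(1+\mathrm{Im}\,\chi)m_H$ are distinct and have the same mass. Their Fourier coefficients on $H$ differ by $\pm2\pi i$ at $\chi$ and $\bar\chi$, and agree elsewhere. The two Poisson semigroups therefore coincide at time $1$.

2) Suppose that $x^2=e$ for all $x$ in the union $G_c$ of the compact subgroups, and let $\mu_1=\nu_1$. On the dual group we have $\hat\mu_t=e^{t\psi_1}$ and $\hat\nu_t=e^{t\psi_2}$, where $\psi_j$ is continuous and $\psi_j(\bar\gamma)=\overline{\psi_j(\gamma)}$ \cite[Theorem 8.3]{BF}. The function $N=(\psi_1-\psi_2)/(2\pi i)$ is continuous and integer-valued, and $N(\bar\gamma)=-N(\gamma)$. The identity component of the dual group is the annihilator of $G_c$ \cite[Theorem 24.17]{HR}, so it contains $\gamma^2$ for every character $\gamma$. Hence $\gamma$ and $\bar\gamma$ lie in the same component, and $N(\bar\gamma)=N(\gamma)$. Thus $N=0$ and the semigroups are equal.

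Finally, a connected locally compact abelian group is a product $\R^d\times H$ with $H$ compact and connected. If $H$ has exponent at most $2$, its characters take values in $\{\pm1\}$. They are then trivial, and so is $H$. \qed

\subsection{Proof of Theorem \ref{tails}}

(i) Let $(\mu_t)$ be $\omega$-light, with triple $(b,c,\Pi)$. Let $(\nu_t)$ have triple $(b',c',\Pi')$ and satisfy $\nu_1=\mu_1$. By Lemma \ref{carleman}, $\omega(r)/\log r\to\infty$, so $\Pi$ integrates all polynomials on $W^c$. Lemma \ref{mom} and Proposition \ref{polyn} show that $\mathcal Af=\mathcal A'f$ for every polynomial $f$, where $\mathcal A'$ is defined by \eqref{hunt} from $(b',c',\Pi')$.

Take for $f$ the product of $|x|^4$ with a monomial. We find that the finite measures $|x|^4\Pi$ and $|x|^4\Pi'$ have the same moments. They are equal by Lemma \ref{carleman}, so $\Pi=\Pi'$. Then $f=x_ix_j$ gives $c=c'$, and $f=x_i$ gives $b=b'$. The semigroups are equal by Hunt's theorem.

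(ii) In $\Aff$, take $a=(0,1)$ and $g=(\log2,0)$. The coordinates of $a^mga^n$ are $(1,m+2n)$. In the nilpotent case, choose a non-central $X$ in the second centre of the Lie algebra, and $Y$ with $[X,Y]\ne0$. Then $[X,Y]$ is central, hence linearly independent of $X$. For $a=\exp X$ and $g=\exp Y$ we have
\[ a^mga^n=\exp\Big((m+n)X+Y+\frac{m-n}2[X,Y]\Big), \]
which equals $g$ only for $m=n=0$.

In both cases $(\alpha,\beta)=(1,2)$ is admissible. In both cases there is also a constant $C$ with $|a^m|\le C|m|$ and $|a^mga^n|\le C\max(1,|m|,|n|)$, so that
\[ \omega(|a^mga^n|)\le\omega(C)+\omega(C|m|)+\omega(C|n|). \]
Apply Theorem \ref{explicit} to the weight $\omega(C\,\cdot)$, for which $J$ is still finite. The measures \eqref{Qs} then integrate $e^{\omega(|x|)}$. \qed

\subsection{Proof of Theorem \ref{dense}}

Let $(\mu_t)$ be a semigroup. The Poisson semigroup with jump measure $n\mu_{1/n}$ equals $\mathbb E[\mu_{P_n/n}]$ at time $1$, where $P_n$ is a Poisson variable of mean $n$. This converges weakly to $\mu_1$. Since the weak topology is metrizable, it suffices to approximate the time-one law $\mu$ of a Poisson semigroup. Let $\rho$ be its jump measure.

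Choose $X,X'$ in the Lie algebra with $[X',X]\ne0$. Let $g=\exp(rX')$ and $Y=\mathrm{Ad}(g)X$. For small $r>0$, the vectors $X$, $Y$, $X+Y$ and $X-Y$ are non-zero. Choose a linear form $\ell$ that vanishes on none of them, with $|\ell(X)|,|\ell(Y)|<1$. Put $\alpha=\ell(X)$ and $\beta=\ell(Y)$. These frequencies satisfy the assumptions of Section \ref{secexp}, and we fix $k$ and $q$ accordingly.

Let $a_\varepsilon=\exp(\varepsilon X)$. The equality $a_\varepsilon^mga_\varepsilon^n=g$ is equivalent to $\exp(\varepsilon mX)\exp(\varepsilon nY)=e$. If $mX+nY\ne0$, the last product is a non-constant analytic function of $\varepsilon$, so there are at most countably many solutions. If $mX+nY=0$, then $\alpha m+\beta n=0$. Hence $(\alpha,\beta)$ is admissible for $(a_\varepsilon,g)$ for all $\varepsilon$ outside a countable set. Choose $\varepsilon_j\to0$ outside this set and write $a_j=a_{\varepsilon_j}$.

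By Proposition \ref{family}, $\Delta(a_j,\delta_g)\ne0$. By linearity, there is $\tau_j\in\{1/j,2/j\}$ such that $\rho_j=\rho+\tau_j\delta_g$ satisfies $\Delta(a_j,\rho_j)\ne0$. By the same proposition, the time-one law $\mu^{(j)}$ associated with $Q_0(a_j,\rho_j)$ has a continuum of embeddings. By dominated convergence, $Q_0(a_j,\rho_j)$ converges weakly to $q(\Z)\delta_e+\rho$. The convolution powers converge as well, and the masses are bounded. An atom at $e$ does not change a Poisson semigroup, so $\mu^{(j)}\to\mu$. \qed

\section{Technical results}\label{sectech}

The two lemmas below are forms of classical results on quasi-analyticity. The first goes back to Ingham \cite{Ingham}, and the second is a version of Carleman's criterion. We prove them under the exact hypotheses used above.

\begin{lemma}\label{ingham}
Let $\omega$ be a weight with $J(\omega)<\infty$, and let $\delta>0$. There is a continuous even probability density $\phi$, supported by $[-\delta,\delta]$, whose characteristic function satisfies $0\le K(r)\le Ce^{-\omega(|r|)}/(1+r^2)$ for some constant $C$.
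\end{lemma}

\begin{proof}
Let $n_j$ be the least even integer greater than $\omega(e^{j+1})+2(j+1)$. Since $\omega$ is non-decreasing and $J(\omega)<\infty$, we have $\sum_{j\ge0}n_je^{-j}<\infty$. Choose $j_0\ge0$ with $\sum_{j\ge j_0}n_je^{1-j}\le\delta$. Consider a sum of independent variables in which, for each $j\ge j_0$, exactly $n_j$ terms are uniform on $[-e^{1-j},e^{1-j}]$. The sum is symmetric and lies in $[-\delta,\delta]$. Its characteristic function is
\[ K(r)=\prod_{j\ge j_0}\Big(\frac{\sin(e^{1-j}r)}{e^{1-j}r}\Big)^{n_j}\in[0,1]. \]
If $e^j\le|r|\le e^{j+1}$ with $j\ge j_0$, the $j$-th factor is at most $e^{-n_j}\le e^{-\omega(|r|)}r^{-2}$. This proves the bound. In particular $K$ is integrable, so the sum has a continuous density.
\end{proof}

\begin{lemma}\label{carleman}
Let $\omega$ be a weight such that $\omega(e^s)$ is convex for $s\ge0$ and $J(\omega)=\infty$. Then $\omega(r)/\log r\to\infty$. Moreover, a finite positive measure $\sigma$ on $\R^d$ with $\int_{|x|>1}|x|^{-4}e^{\omega(|x|)}\sigma(dx)<\infty$ has finite moments and is determined by them.
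\end{lemma}

\begin{proof}
The function $F(s)=\omega(e^s)-4s$ is convex and $\int_0^\infty e^{-s}F(s)ds=\infty$. The increments $d_j=F(j+1)-F(j)$ are non-decreasing, and $F\le F(0)+\sum_{i\le j}d_i^+$ on $[j,j+1]$. Therefore $\sum_je^{-j}d_j^+=\infty$. In particular $d_j\to\infty$, so $F(s)/s\to\infty$ and $F$ is bounded below. This proves the first claim.

For $n\ge1$, let $j_n$ be the least $j\ge0$ with $d_j\ge2n$. By convexity, $2ns-F(s)$ is non-increasing for $s\ge j_n+1$. Hence $2ns-F(s)\le2n(j_n+1)-\inf F$ for all $s\ge0$. It follows that
\[ m_{2n}:=\int|x|^{2n}\sigma(dx)\le Ce^{2n(j_n+1)}, \]
with $C$ independent of $n$. On the other hand,
\[ \sum_{n\ge1}e^{-j_n}=(1-e^{-1})\sum_{n\ge1}\sum_{j\ge j_n}e^{-j}=(1-e^{-1})\sum_{j\ge0}e^{-j}\lfloor d_j^+/2\rfloor=\infty . \]
Thus $\sum_nm_{2n}^{-1/(2n)}=\infty$. By Carleman's theorem, the image of $\sigma$ under each linear form is determined by its moments. The Cram\'er--Wold theorem concludes the proof.
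\end{proof}

\begin{thebibliography}{99}

\bibitem{Baldi} P. Baldi, Unicit\'e du plongement d'une mesure de probabilit\'e dans un semi-groupe de convolution gaussien. Cas non-ab\'elien, \emph{Math. Z.} 188 (1985), 411--417.

\bibitem{BP} M. Barczy and G. Pap, Gaussian measures on the affine group: uniqueness of embedding and supports, \emph{Publ. Math. Debrecen} 63 (2003), 221--234.

\bibitem{BF} C. Berg and G. Forst, \emph{Potential Theory on Locally Compact Abelian Groups}, Springer, 1975.

\bibitem{Boge} W. B\"oge, \"Uber die Charakterisierung unendlich teilbarer Wahrscheinlichkeitsverteilungen, \emph{J. Reine Angew. Math.} 201 (1959), 150--156.

\bibitem{DGS} S. G. Dani, Y. Guivarc'h and R. Shah, On the embeddability of certain infinitely divisible probability measures on Lie groups, \emph{Math. Z.} 272 (2012), 361--379.

\bibitem{DM} S. G. Dani and M. McCrudden, Embeddability of infinitely divisible distributions on linear Lie groups, \emph{Invent. Math.} 110 (1992), 237--261.

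\bibitem{DG} T. Drisch and L. Gallardo, Stable laws on the Heisenberg groups, in \emph{Probability Measures on Groups VII}, Lecture Notes in Math. 1064, Springer, 1984, 56--79.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{Folland} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{dHK} L. de Haan and R. L. Karandikar, Embedding a stochastic difference equation into a continuous-time process, \emph{Stochastic Process. Appl.} 32 (1989), 225--235.

\bibitem{HR} E. Hewitt and K. A. Ross, \emph{Abstract Harmonic Analysis I}, Springer, 1963.

\bibitem{Heyer} H. Heyer, \emph{Probability Measures on Locally Compact Groups}, Springer, 1977.

\bibitem{Hunt} G. A. Hunt, Semi-groups of measures on Lie groups, \emph{Trans. Amer. Math. Soc.} 81 (1956), 264--293.

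\bibitem{Ingham} A. E. Ingham, A note on Fourier transforms, \emph{J. London Math. Soc.} 9 (1934), 29--32.

\bibitem{N1} D. Neuenschwander, Uniqueness of embedding of Gaussian probability measures into a continuous convolution semigroup on simply connected nilpotent Lie groups, \emph{C. R. Math. Acad. Sci. Paris} 346 (2008), 887--892.

\bibitem{N2} D. Neuenschwander, Uniqueness of embedding into a Gaussian semigroup and a Poisson semigroup with determinate jump law on a simply connected nilpotent Lie group, \emph{J. Theoret. Probab.} 21 (2008), 791--801.

\bibitem{N3} D. Neuenschwander, Uniqueness of the embedding continuous convolution semigroup of a Gaussian probability measure on the affine group and an application in mathematical finance, \emph{Monatsh. Math.} 171 (2013), 91--101.

\bibitem{Nobel} S. Nobel, Limit theorems for probability measures on simply connected nilpotent Lie groups, \emph{J. Theoret. Probab.} 4 (1991), 261--284.

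\bibitem{Pap} G. Pap, Uniqueness of embedding into a Gaussian semigroup on a nilpotent Lie group, \emph{Arch. Math.} 62 (1994), 282--288.

\bibitem{Siebert} E. Siebert, Continuous convolution semigroups integrating a submultiplicative function, \emph{Manuscripta Math.} 37 (1982), 383--391.

\bibitem{Skorokhod} A. V. Skorokhod, Limit theorems for stochastic processes with independent increments, \emph{Theory Probab. Appl.} 2 (1957), 138--171.

\bibitem{Speakman} J. M. O. Speakman, Two Markov chains with a common skeleton, \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 7 (1967), 224.

\bibitem{V} G. V\'echambre, General self-similarity properties for Markov processes and exponential functionals of L\'evy processes, arXiv:1807.01878.

\end{thebibliography}

\end{document}
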